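\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\p{\psi}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\Vt{V_\theta}
\def\one{\mathbf{1}}
\newcommand{\MA}{\mathrm{MA}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp stability in big cohomology classes]
{Sharp stability for complex Monge-Amp\`ere equations in big cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal modulus of continuity in three stability estimates for complex Monge-Amp\`ere equations in a big class. In particular, the exponent $2^{-n}$ in the energy estimate of Guedj and Zeriahi is raised to $1/(n+1)$, and the exponent $2^{1-n}$ in B{\l}ocki's inequality to $1/n$.
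\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $n$, and let $\theta$ be a smooth closed $(1,1)$-form whose class is big, scaled to have volume $1$. By \cite{BEGZ}, every non pluripolar probability measure $\mu$ is the Monge-Amp\`ere measure of exactly one $\theta$-psh function $\f_\mu$ with $\sup_X\f_\mu=0$.

Guedj and Zeriahi \cite{GZ12} proved that such solutions are stable in three senses: weakly, in energy, and uniformly. The aim of this note is to determine the exact rate in each case. Our three estimates are sharp for \emph{every} pair $(X,\theta)$.

If $\mu=f\tau$ and $\nu=g\tau$, we set
$$
H(\mu,\nu):=\|f^{1/n}-g^{1/n}\|_{L^n(\tau)}\le \|\mu-\nu\|^{1/n}.
$$
This does not depend on the choice of $\tau$. The norm on the right is the total variation.

\medskip
\noindent{\bf PROPOSITION A.}
{\it Let $\mu,\nu$ be non pluripolar probability measures, $H=H(\mu,\nu)$ and $1\le q<\infty$. Then
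$$
\inf_{m\in\R}\|\f_\mu-\f_\nu-m\|_{L^q}\le C_qM_\nu H,
\qquad
\|\f_\mu-\f_\nu\|_{L^q}\le C_q\Big(M_\nu+\log_+\frac1H\Big)H,
$$
where $M_\nu\geq 1$ does not depend on $\mu$.}
\medskip

The corresponding statement in \cite{GZ12} is qualitative. Do and Vu \cite{DV} made it quantitative, allowing also the class and the singularity type to vary. Their modulus depends on $\nu$, and its H\"older exponent is at best of order $2^{-n}$. Here the exponent is $1/n$ for every $\nu$.

\smallskip

Our main result concerns the class $\cE^1(X,\theta)$ of potentials with finite energy $E$, and the functional
$$
I(\f_1,\f_2)=\int_X(\f_1-\f_2)\big(\MA(\f_2)-\MA(\f_1)\big).
$$

\medskip
\noindent{\bf THEOREM B.}
{\it Let $0\ge\f_1,\f_2,\p\in\cE^1(X,\theta)$. Set $I=I(\f_1,\f_2)$ and $B=\max\{1,|E(\f_1)|,|E(\f_2)|,|E(\p)|\}$.

{\rm (i)} If $\int_X(\f_1-\f_2)\,dV=0$, then
$$
\int_X|\f_1-\f_2|\,\MA(\p)\le C\,B^{\frac n{n+1}}\,I^{\frac1{n+1}}.
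$$

{\rm (ii)} If $\sup_X\f_1=\sup_X\f_2$, then
$$
\int_X|\f_1-\f_2|\,\MA(\p)\le C\Big(B+\log_+\frac1I\Big)^{\frac n{n+1}}I^{\frac1{n+1}}.
$$

{\rm (iii)} With no normalization,
$$
\int_X d(\f_1-\f_2)\wedge d^c(\f_1-\f_2)\wedge(\theta+dd^c\p)^{n-1}\le C\,B^{1-\frac1n}\,I^{\frac1n}.
$$
In each case the dependence on $I$, as $I\to0$, is optimal.}
\medskip

In the situation of (ii), \cite[Theorem B]{GZ12} gives the bound $B^2I^{2^{-n}}$. Inequality (iii) was known with the exponent $2^{1-n}$, by B{\l}ocki \cite{Bl03} for bounded potentials and by \cite{BBGZ,GZ12} in general. These exponents come from iterating the Cauchy-Schwarz inequality. The same mechanism underlies the later estimates of \cite{BJ,DV}, and to our knowledge no better exponents were available.

We also find all the pairs $(a,b)$ for which
$$
\Big|\int_X(\f_1-\f_2)\big(\MA(\p_1)-\MA(\p_2)\big)\Big|\le C\,I(\f_1,\f_2)^a\,I(\p_1,\p_2)^b
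$$
holds on sets of bounded energy (Theorem \ref{thm:main}). One can take $a=b=1/(n+1)$, where \cite[Lemma 3.1]{GZ12} has $a=b=2^{-n}$.

\smallskip

We finally turn to uniform estimates.

\medskip
\noindent{\bf THEOREM C.}
{\it Let $\mu=f\,dV$ and $\nu=g\,dV$ be probability measures with $\|f\|_{L^p},\|g\|_{L^p}\le A$, where $p>1$. Set $h=f^{1/n}-g^{1/n}$. Then
$$
\|\f_\mu-\f_\nu\|_{L^\infty}\le C_{p,A}\,\|h\|_{L^n}\log\Big(e+\frac{\|h\|_{L^{np}}}{\|h\|_{L^n}}\Big).
$$
In particular
$$
\|\f_\mu-\f_\nu\|_{L^\infty}\le C'_{p,A}\,\|f-g\|_{L^1}^{1/n}\log\Big(e+\frac1{\|f-g\|_{L^1}}\Big),
$$
and this modulus is optimal even among uniformly bounded densities.}
\medskip

The exponent in \cite[Theorem C]{GZ12} is any $\tau<1/(2^n(n+1)-1)$. Improving on Ko{\l}odziej \cite{Kol03}, Dinew and Zhang \cite{DZ} reached $1/(n+\e)$ for semi-positive $\theta$, and showed that $1/n$ cannot be exceeded. Bounds by $\|f-g\|_{L^p}^{1/n}$ appear in \cite{GLZ}. The bound by $\|h\|_{L^{np}}$ is due to Lu and Phung \cite{LP} for K\"ahler classes, and to Dang, Zhang and Zhou \cite{DZZ} for big classes; the latter also treat Orlicz norms. Theorem C contains this $L^{np}$ bound and settles the endpoint.

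\smallskip

The proofs use a device of Ko{\l}odziej \cite{Kol03}: one solves an auxiliary equation whose right hand side has been increased on a set of half the total mass. In Sections \ref{sec:weak} and \ref{sec:strong} we combine it with the mixed Monge-Amp\`ere inequality, along the lines of \cite{GLZ,LP}. The new point is to bring this device into the energy estimates. We arrange for the auxiliary solution $\rho$ to lie below $v=(\f_1+\f_2)/2$, and we truncate $\f_1-\f_2$ at the variable height $t(v-\rho)$. Each integration by parts then costs a factor $1/t$ instead of a square root.

\medskip
\noindent{\it Notations.}
We fix a smooth volume form $dV$ of mass $1$; $L^q$ norms refer to it. We write $dd^c=\frac i\pi\partial\bar\partial$ and $\theta_w=\theta+dd^cw$. A $\theta$-psh function $w$ is \emph{normalized} if $\sup_Xw=0$. Constants $C_n$ depend only on $n$. Constants $C,c>0$ may also depend on $(X,\theta,dV)$, and further dependence is shown by subscripts.

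\section{Preliminaries on big cohomology classes}

\subsection{The Monge-Amp\`ere operator}

Let $\Vt$ be the largest nonpositive $\theta$-psh function. All products of currents are non pluripolar products, and $\MA(w)=\theta_w^n$. We let $\cE$ be the set of $\theta$-psh functions $w$ with $\int_X\MA(w)=1$. The following facts are standard.

\begin{itemize}
\item[(F1)] The set $\cE$ is convex and stable under maxima. Mixed products $\theta_{w_1}\wedge\dots\wedge\theta_{w_n}$ with $w_i\in\cE$ are probability measures. They are multilinear, and local in the plurifine topology \cite[\S1, \S2]{BEGZ}.
\item[(F2)] If $\mu=f\,dV$ is a probability measure and $\|f\|_{L^p}\le A$ with $p>1$, then $\f_\mu\ge\Vt-C_{p,A}$ \cite[Theorem 4.1]{BEGZ}.
\item[(F3)] If $\tau$ is non pluripolar, $\MA(w)\ge f\tau$ and $\MA(w')\ge g\tau$, then $\theta_w^k\wedge\theta_{w'}^{n-k}\ge f^{k/n}g^{1-k/n}\tau$ (\cite{Din}, \cite[Proposition 1.11]{BEGZ}).
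\item[(F4)] There is $\gamma>0$ such that $\int_Xe^{-\gamma w}dV\le C$ for all normalized $w$ (the uniform Skoda theorem, see \cite{GZ17}).
\item[(F5)] If $G$ is smooth, the largest $\theta$-psh function $P_\theta(G)$ below $G$ has a Monge-Amp\`ere measure with bounded density \cite{DT}.
\end{itemize}

By (F4), and (F5) applied to $\Vt=P_\theta(0)$, the number
$$
T_\theta:=\sup\Big\{\int_X(\Vt-w)\,\MA(\Vt)\ :\ w\text{ normalized}\Big\}
$$
is finite. We shall often use the following well-known principle.

\begin{lem}\label{lem:dom}
Let $w,w'\in\cE$ and $\Lambda>1$. If $\MA(w')\ge\Lambda\,\MA(w)$ on $\{w<w'\}$, then $w'\le w$.
\end{lem}

\begin{proof}
The comparison principle \cite[Corollary 2.3]{BEGZ} gives $\int_{\{w<w'\}}\MA(w')\le\int_{\{w<w'\}}\MA(w)$. Hence $\MA(w)$ does not charge $\{w<w'\}$. By the domination principle \cite[Proposition 2.4]{DDL}, this forces $w'\le w$.
\end{proof}

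\subsection{Energy and Dirichlet forms}

The energy
$$
E(w)=\frac1{n+1}\sum_{j=0}^n\int_X(w-\Vt)\,\theta_w^j\wedge\theta_{\Vt}^{n-j}
$$
is concave, non-decreasing and continuous along decreasing sequences \cite{BEGZ,BBGZ}. The class $\cE^1=\cE^1(X,\theta)\subset\cE$ on which it is finite is convex and stable under maxima. For $0\ge w\in\cE^1$,
\begin{equation}\label{eq:E}
|E(w)|\le\int_X(\Vt-w)\,\MA(w)\le(n+1)|E(w)|.
\end{equation}
If $0\ge w_0,\dots,w_n\in\cE^1$ satisfy $E(w_i)\ge-B$, then \eqref{eq:E} applied to their average yields
\begin{equation}\label{eq:mixed}
\int_X(\Vt-w_0)\,\theta_{w_1}\wedge\dots\wedge\theta_{w_n}\le C_nB.
\end{equation}

Let $\cD$ be the vector space of functions $s(w-w')$ with $s\ge0$ and $w,w'\in\cE^1$. These functions are defined outside pluripolar sets. Let $\Theta$ be a positive combination of products $\theta_{w_1}\wedge\dots\wedge\theta_{w_{n-1}}$ with $w_i\in\cE^1$. For $F,G\in\cD$ we set
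$$
\langle F,G\rangle_\Theta:=-\int_XF\,dd^cG\wedge\Theta,
$$
where $dd^c(w-w')\wedge\Theta$ means $\theta_w\wedge\Theta-\theta_{w'}\wedge\Theta$.

\begin{lem}\label{lem:form}
The form $\langle\cdot,\cdot\rangle_\Theta$ is symmetric and positive semi-definite. If $F\in\cD$, then $F_+=\max(F,0)\in\cD$ and $\langle F_+,F_+\rangle_\Theta=\langle F_+,F\rangle_\Theta$.
\end{lem}

\begin{proof}
When all potentials have minimal singularities, \cite[Theorem 1.14]{BEGZ} gives $\langle F,G\rangle_\Theta=\int dF\wedge d^cG\wedge\Theta$, which proves the first claim.

In general we replace each potential $w_i$ by $\max(w_i,\Vt-j)$. The integrals \eqref{eq:mixed} then converge as $j\to\infty$. Indeed, the truncated and untruncated mixed measures agree on $\bigcap_i\{w_i>\Vt-j\}$. They therefore give the same mass to its complement, and this mass is $o(1/j)$ by \eqref{eq:mixed}.

If $F=w-w'$, then $F_+=\max(w,w')-w'$. By locality, $dd^cF_+\wedge\Theta=dd^cF\wedge\Theta$ on $\{F>0\}$. This gives the last claim.
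\end{proof}

The integral in Theorem B(iii) is understood as $\langle\f_1-\f_2,\f_1-\f_2\rangle_{\theta_\p^{n-1}}$. Note that
$$
I(w,w')=\langle w-w',w-w'\rangle_S,\qquad S=\sum_{j=0}^{n-1}\theta_w^j\wedge\theta_{w'}^{n-1-j}.
$$
Expanding $\theta_v^{n-1}$ for $v=(w+w')/2$, we get for all $F\in\cD$
\begin{equation}\label{eq:mid}
\langle F,F\rangle_{\theta_v^{n-1}}\le\langle F,F\rangle_S\le2^{n-1}\langle F,F\rangle_{\theta_v^{n-1}}.
\end{equation}

\subsection{The normalizing constant}

We shall first estimate differences of potentials up to an additive constant. The next lemma controls this constant.

\begin{lem}\label{lem:sup}
Let $\f_1,\f_2$ be $\theta$-psh with $\sup_X\f_1=\sup_X\f_2$. Let $m\in\R$ and $0<\e\le1$. There is a probability measure $\sigma$ with bounded density such that
$$
|m|\le\e+\int_X|\f_1-\f_2-m|\,d\sigma
\quad\text{and}\quad
\int_X|w|\,d\sigma\le C\log\frac e\e
$$
for every normalized $w$.
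\end{lem}

\begin{proof}
By symmetry we may assume $m\le0$. Fix a finite atlas. Let $\sigma$ be the normalized Lebesgue measure on a coordinate ball of radius $c\sqrt\e$, centered at a maximum point of $\f_1$. For small $c$, the sub-mean value inequality gives $\int\f_1\,d\sigma\ge\sup_X\f_1-\e$. Hence $\int(\f_1-\f_2-m)\,d\sigma\ge|m|-\e$.

Since $\sigma\le C\e^{-n}dV$, Jensen's inequality and (F4) give $\gamma\int|w|\,d\sigma\le\log(C\e^{-n})$.
\end{proof}

\section{Weak stability}\label{sec:weak}

\subsection{Limits to stability}

All our examples are built inside a single coordinate ball. We write $z=(z_1,z')$, $\B_r=\{|z|<r\}$ and $\B=\B_1$.

\begin{lem}\label{lem:model}
There are a coordinate ball $\B\Subset\B_3\subset X$, a constant $\lambda>0$ and $\theta$-psh functions $\Phi_\e$, $0<\e\le1$, such that $|\Phi_\e-\Vt|\le C$ and
$$
\theta+dd^c\Phi_\e=\lambda\,dd^c\big(|z_1|^2+\e^2|z'|^2\big)\quad\text{on }\B.
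$$
Moreover $\Phi:=\Phi_1$ has a Monge-Amp\`ere measure with bounded density, and
\begin{equation}\label{eq:peak}
\Phi\le\Phi(0)-3\lambda|z|^2\ \text{ on }\B,\qquad \Phi\le\Phi(0)-3\lambda\ \text{ on }X\setminus\B.
\end{equation}
\end{lem}

\begin{proof}
By \cite{Dem} there is a normalized $\f_+$ with analytic singularities, smooth outside its polar set, such that $\theta_{\f_+}$ is a K\"ahler current. Center coordinates at a point where $\f_+=0$. After a linear change of coordinates and a dilation, we can write $\theta_{\f_+}=\lambda\,dd^cq$ on $\B_3$, with $4|z|^2\le q\le5|z|^2$.

Let $\chi$ be a smooth convex function on $\R$ with $\chi(x)=\max(x,0)$ for $|x|\ge1$. Put $q_\e=|z_1|^2+\e^2|z'|^2$ and
$$
\tilde\f=\f_++\lambda\,\chi(q_\e+6-q).
$$
The last term vanishes for $|z|\ge2$, and $q+\chi(q_\e+6-q)$ is psh. Thus $\tilde\f$ is $\theta$-psh on $X$. On $\B$ we have $q_\e+6-q\ge1$, so $\theta_{\tilde\f}=\lambda\,dd^cq_\e$ there. Since $q_\e-q\le-3|z|^2$ and $\tilde\f(0)=6\lambda$, the function $\tilde\f$ satisfies \eqref{eq:peak}.

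Fix $K\ge1$ with $\f_+\ge1-K$ on $\B$, and set $G=\chi(\tilde\f+K)-K$. This function is smooth on $X$, and $G\ge\max(\tilde\f,-K)$. It equals $\tilde\f$ on $\{\tilde\f\ge1-K\}\supset\B$ and is nonpositive elsewhere. By (F5), $\Phi_\e:=P_\theta(G)$ has the required properties, because $\tilde\f\le\Phi_\e\le G$ and $\Phi_\e\ge\Vt-K$.
\end{proof}

\begin{exa}\label{exa:radial}
Let $\beta:[0,1]\to\R_+$ be Lipschitz and non-decreasing, with $\beta(0)=0$ and $\beta(r)=2r^2$ for $r\ge3/4$. The function $1-\int_{|z|}^1\beta(r)\frac{dr}r$ is psh in $\B$, and it equals $|z|^2$ near $\partial\B$. Its Monge-Amp\`ere mass in $\B_r$ is $\beta(r)^n$. Hence
$$
\Psi_\beta:=\Phi+\lambda\one_{\B}\int_{|z|}^1\big(2r^2-\beta(r)\big)\frac{dr}r
$$
is $\theta$-psh, and $\MA(\Psi_\beta)(\B_r)=\lambda^n\beta(r)^n$.

Fix such a profile $\beta_0\le2r^2$ vanishing on $[0,1/2]$, and put $\Psi=\Psi_{\beta_0}$. The term added to $\Phi$ is nonnegative and non-increasing in $|z|$, so $\Psi$ still satisfies \eqref{eq:peak}. For small $\e>0$ and $\sqrt\e\le s\le1/4$, let $\Psi_{\e,s}$ correspond to the profile
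$$
\max\big\{\beta_0(r),\ \e\min(r/s,1)^2\big\}.
$$
The measure $\MA(\Psi_{\e,s})$ is obtained from $\MA(\Psi)$ by removing a mass $(\lambda\e)^n$ and spreading it uniformly over $\B_s$. Both measures therefore have uniformly bounded densities.

The difference $D=\Psi-\Psi_{\e,s}$ vanishes outside $\B$ and satisfies $0\le D\le2\lambda\e\log(1/s)$. Moreover $D\ge\lambda\e\log\frac1{2r}$ on $\B_r$ for $s\le r\le1/4$. Thus
\begin{equation}\label{eq:ex0}
\|\MA(\Psi)-\MA(\Psi_{\e,s})\|=2(\lambda\e)^n,\qquad I(\Psi,\Psi_{\e,s})\le C\e^{n+1}\log(1/s).
\end{equation}

When $s=1/4$, we have $D\ge\lambda\e\log2$ on $\B_{1/4}$. Hence
\begin{equation}\label{eq:ex1}
\inf_{m\in\R}\|\Psi-\Psi_{\e,s}-m\|_{L^1}\ge c\,\e.
\end{equation}

When $s=\sqrt\e$, we have $D\ge c\,\e\log(1/\e)$ on $\B_{\e^{1/4}}$. Outside this ball, $\Psi\le\sup_X\Psi-3\lambda\sqrt\e$. It follows that $\sup_X\Psi_{\e,s}\le\sup_X\Psi-c\,\e\log(1/\e)$, and so
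\begin{equation}\label{eq:ex2}
\big(\Psi_{\e,s}-\sup_X\Psi_{\e,s}\big)-\big(\Psi-\sup_X\Psi\big)\ge c\,\e\log(1/\e)\quad\text{on }X\setminus\B.
\end{equation}
\end{exa}

By \eqref{eq:ex0}, \eqref{eq:ex1} and \eqref{eq:ex2}, both inequalities of Proposition A are optimal. This remains so if $H$ is replaced by $\|\mu-\nu\|^{1/n}$.

\subsection{Proof of Proposition A}

We prove a pointwise estimate, which will also give Theorem C. Set $c_n=(5/8)^{1/n}-2^{-1/n}$.

\begin{prop}\label{prop:point}
Let $\mu=f\tau$ and $\nu=g\tau$ be probability measures, with $\tau$ non pluripolar. Set $h=f^{1/n}-g^{1/n}$ and $t=H(\mu,\nu)/c_n$. Assume that $0<t\le1$, and that $M\ge0$ satisfies
$$
\mu(\f_\mu<\Vt-M)\le\tfrac18,\qquad\nu(\f_\nu<\Vt-M)\le\tfrac18.
$$
Then there are $m\in\R$ and normalized $\rho_1,\rho_2\in\cE$ such that, outside a pluripolar set,
$$
-t(M+\Vt-\rho_1)\le\f_\mu-\f_\nu-m\le t(M+\Vt-\rho_2).
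$$
Moreover $\MA(\rho_i)\le C_n\big(\mu+\nu+t^{-n}|h|^n\tau\big)+dV$.
\end{prop}

\begin{proof}
Let $m$ be a median of $\f_\mu-\f_\nu$ with respect to $\nu$, and let $l=\min(f,g)$. Both $\{\f_\mu<\f_\nu+m\}$ and $\{\f_\mu>\f_\nu+m\}$ have $l\tau$-measure at most $1/2$. This is all we use about $m$, so by symmetry it is enough to prove the lower bound.

Put $U=\{\f_\mu<\f_\nu+m\}$, $Z=\{\f_\nu<\Vt-M\}$ and
$$
k=\tfrac54\Big[\big(\one_U\,l^{1/n}+|h|/t\big)^n+\one_Z\,g\Big].
$$
Minkowski's inequality gives $\int k\,d\tau\le\frac54\big(\frac58+\frac18\big)<1$. We can therefore solve $\MA(\rho_1)=k\tau+\kappa\,dV$, with $\rho_1$ normalized and $\kappa\in[0,1]$ a constant.

The set $\{\f_\nu<\rho_1-M\}$ is contained in $Z$, where $\MA(\rho_1)\ge\frac54\nu$. Hence $\rho_1-M\le\f_\nu$ by Lemma \ref{lem:dom}. It follows that
$$
w:=(1-t)\f_\nu+t(\rho_1-M)+m\le\f_\nu+m,
$$
so that $\{\f_\mu<w\}\subset U$. Let $\Lambda=(5/4)^{1/n}$. Using (F3) and $f^{1/n}\le l^{1/n}+|h|$, we get on $U$
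\begin{align*}
\MA(w)&\ge\big((1-t)g^{1/n}+tk^{1/n}\big)^n\tau\\
&\ge\big((1-t+t\Lambda)\,l^{1/n}+\Lambda|h|\big)^n\tau\ \ge\ (1-t+t\Lambda)^n\mu.
\end{align*}
Lemma \ref{lem:dom} now gives $\f_\mu\ge w$. Since $\f_\nu\le\Vt$, the lower bound follows.
\end{proof}

We choose $M_\nu\ge1$ such that $\nu(w<\Vt-M_\nu)\le1/16$ for all normalized $w$. Such a number exists. Otherwise there would be normalized $w_j$ with $\nu(w_j<-4^j)>1/16$, and $\nu$ would charge the polar set of $\sum_{j\ge1}2^{-j}w_j$.

Normalized functions are bounded in $L^q$ by (F4). To prove Proposition A we may thus assume that $H>0$ is smaller than a dimensional constant. For every Borel set $Z$ we have $\mu(Z)^{1/n}\le\nu(Z)^{1/n}+H$, so Proposition \ref{prop:point} applies with $M=M_\nu$. It gives
$$
|\f_\mu-\f_\nu-m|\le C_nH\big(M_\nu+|\rho_1|+|\rho_2|\big),
$$
which proves the first inequality. Lemma \ref{lem:sup} with $\e=H$ then yields $|m|\le CH(M_\nu+\log(1/H))$, which proves the second. \hfill$\Box$

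\section{Stability in energy}\label{sec:energy}

In \S3.1--3.3 we fix $0\ge\f_1,\f_2,\p\in\cE^1$ whose energies are at least $-B$, where $B\ge T_\theta$ is a positive number. We set
$$
I=I(\f_1,\f_2),\qquad v=\frac{\f_1+\f_2}2,\qquad\mu=\MA(v),\qquad u=\f_1-\f_2-m,
$$
where $m$ is a median of $\f_1-\f_2$ with respect to $\mu$. Thus
$$
\mu(u>0)\le\tfrac12,\qquad\mu(u<0)\le\tfrac12.
$$
Note that $m$ does not depend on $\p$, and that $E(v)\ge-B$ by concavity.

\subsection{A barrier}

\begin{lem}\label{lem:barrier}
Let $U$ be a Borel set with $\mu(U)\le1/2$. There is $\rho\in\cE^1$ such that:
\begin{enumerate}
\item $\rho\le v$ and $E(\rho)\ge-C_nB$;
\item $\rho=\eta\p+(1-\eta)\rho'$, where $\rho'\in\cE^1$ and $\eta\in(0,1)$ depends only on $n$;
\item $\theta_\rho\wedge\theta_v^{n-1}\ge(9/8)^{1/n}\,\mu$ on $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M=8(n+1)B$ and $Z=\{v<\Vt-M\}$. By \eqref{eq:E}, $\mu(Z)\le1/8$. Since $\frac54\mu(U\cup Z)<1$, there are a constant $\kappa\in[0,1]$ and a normalized $\rho_0\in\cE$ with
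$$
\MA(\rho_0)=\big(\tfrac54\one_{U\cup Z}+\kappa\big)\mu\le3\mu.
$$

We claim that $E(\rho_0)\ge-C_nB$. Put $r_j=\max(\rho_0,\Vt-j)$ and $x=|E(r_j)|$. The probability measures $\MA(r_j)$ and $\MA(\rho_0)$ agree on $\{\rho_0>\Vt-j\}$, and $\Vt-r_j=j$ on the complement. Hence \eqref{eq:E} gives
$$
x\le\int_X(\Vt-r_j)\,\MA(r_j)=\int_X(\Vt-r_j)\,\MA(\rho_0)\le3\int_X(\Vt-r_j)\,d\mu.
$$
Let $S=\sum_{i=0}^{n-1}\theta_v^i\wedge\theta_{\Vt}^{n-1-i}$. By the Cauchy-Schwarz inequality and \eqref{eq:mixed},
\begin{align*}
\int_X(\Vt-r_j)\,d\mu&=\int_X(\Vt-r_j)\,\MA(\Vt)+\langle\Vt-r_j,\Vt-v\rangle_S\\
&\le T_\theta+C_n(B+x)^{1/2}B^{1/2}.
\end{align*}
As $T_\theta\le B$, we obtain $x\le C_nB$. The claim follows on letting $j\to\infty$.

Define $\eta$ by $(1-\eta)^n=9/10$, and set
$$
\rho=\eta\p+(1-\eta)\rho_0-M.
$$
Then (2) holds, and $E(\rho)\ge-C_nB$ by concavity. On $U\cup Z$ we have $\MA(\rho)\ge\frac9{10}\MA(\rho_0)\ge\frac98\mu$, so (3) follows from (F3). Finally $\rho\le\Vt-M$, whence $\{v<\rho\}\subset Z$. Lemma \ref{lem:dom} gives $\rho\le v$.
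\end{proof}

\subsection{Truncation at a variable height}

The following decomposition is the key to Theorem B.

\begin{lem}\label{lem:split}
For each $0<t\le1$ one can write $u=u'+u''$, with $u',u''\in\cD$, in such a way that for $1\le k\le n$
$$
\int_X|u'|\,\theta_\p^k\wedge\theta_v^{n-k}\le C_n\,tB,
\qquad
\int_X|u''|\,\theta_\p^k\wedge\theta_v^{n-k}\le C_n\frac I{t^k},
$$
and
$$
\langle u'',u''\rangle_{\theta_\p^{n-1}}\le C_n\frac I{t^{n-1}}.
$$
\end{lem}

\begin{proof}
Exchanging $\f_1$ and $\f_2$ turns $u$ into $-u$, so it suffices to decompose $u_+$. Let $\rho$ be the barrier attached to $U=\{u>0\}$, and set
$$
F=\big(u-t(v-\rho)\big)_+\in\cD.
$$
Since $\rho\le v$, the function $F$ vanishes outside $U$, and
$$
0\le u_+-F\le t(v-\rho)\le t(\Vt-\rho).
$$
By \eqref{eq:mixed}, $u_+-F$ satisfies the bound required of $u'$. It remains to estimate $F$. Put
$$
\Theta_k=\theta_\rho^k\wedge\theta_v^{n-1-k},\qquad
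e_k=\langle F,F\rangle_{\Theta_k},\qquad
A_k=\int_XF\,\theta_\rho^k\wedge\theta_v^{n-k}.
$$
Lemma \ref{lem:form} gives $e_k=\langle F,u-t(v-\rho)\rangle_{\Theta_k}$. Moreover $\langle F,v-\rho\rangle_{\Theta_k}=A_{k+1}-A_k$. Therefore
\begin{equation}\label{eq:key}
e_k+t(A_{k+1}-A_k)=\langle F,u\rangle_{\Theta_k},\qquad0\le k\le n-1.
\end{equation}

Take first $k=0$. As $F$ vanishes outside $U$, property (3) of the barrier gives $A_1\ge(9/8)^{1/n}A_0$. Thus $A_1-A_0\ge\delta A_1$, where $\delta=1-(8/9)^{1/n}>0$. By \eqref{eq:mid} we have $\langle u,u\rangle_{\Theta_0}\le I$. So \eqref{eq:key} and the Cauchy-Schwarz inequality yield
$$
e_0+\delta\,tA_1\le(e_0I)^{1/2}.
$$
We infer that $e_0\le I$ and $A_1\le I/(\delta t)$.

For $k\ge1$ we only use positivity:
$$
\langle F,u\rangle_{\Theta_k}=\int_XF\,(\theta_{\f_2}-\theta_{\f_1})\wedge\Theta_k\le2\int_XF\,\theta_v\wedge\Theta_k=2A_k.
$$
Then \eqref{eq:key} gives $e_k+tA_{k+1}\le3A_k$. By induction,
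$$
A_k\le C_nI/t^k\quad(1\le k\le n),\qquad e_{n-1}\le C_nI/t^{n-1}.
$$
Finally, property (2) of the barrier and multilinearity show that
$$
\int_XF\,\theta_\p^k\wedge\theta_v^{n-k}\le\eta^{-k}A_k,
\qquad
\langle F,F\rangle_{\theta_\p^{n-1}}\le\eta^{1-n}e_{n-1}.
$$
Thus $F$ satisfies the bounds required of $u''$.
\end{proof}

\subsection{Proof of Theorem B}

We first prove a form of the theorem with dimensional constants.

\begin{thm}\label{thm:main}
With the notation above, the following hold.

{\rm (a)} For $1\le k\le n$,
$$
\int_X|u|\,\theta_\p^k\wedge\theta_v^{n-k}\le C_n\,B^{\frac k{k+1}}I^{\frac1{k+1}}.
$$

{\rm (b)} $\langle u,u\rangle_{\theta_\p^{n-1}}\le C_n\,B^{1-\frac1n}I^{\frac1n}$.

{\rm (c)} Let $0\ge\p_1,\p_2\in\cE^1$ have energies at least $-B$, and set $J=I(\p_1,\p_2)$. Then
\begin{equation}\label{eq:bil}
\Big|\int_X(\f_1-\f_2)\big(\MA(\p_1)-\MA(\p_2)\big)\Big|\le C_n\,B^{1-a-b}I^aJ^b
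\end{equation}
for all $a,b\ge0$ such that
\begin{equation}\label{eq:range}
a\le\frac1{n+1},\qquad b\le\frac12,\qquad na+b\le1.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:mixed} there is $K=K(n)$ with $I,J\le KB$. Whenever the value of $t$ chosen below is $0$, one lets $t\to0$ instead.

(a) By Lemma \ref{lem:split}, the integral is at most $C_n(tB+I/t^k)$. Take $t^{k+1}=I/(KB)$.

(b) If $n=1$, the left hand side equals $I$. If $n\ge2$, we write
$$
\langle u,u\rangle_{\theta_\p^{n-1}}=\int_Xu\,(\theta_{\f_2}-\theta_{\f_1})\wedge\theta_\p^{n-1}\le2\int_X|u|\,\theta_v\wedge\theta_\p^{n-1}
$$
and apply (a) with $k=n-1$.

(c) Take $\p=(\p_1+\p_2)/2$, and put $L(F)=\int_XF\,(\MA(\p_1)-\MA(\p_2))$. The left hand side of \eqref{eq:bil} is $|L(u)|$. For $F\in\cD$ we have two bounds:
$$
|L(F)|\le C_n\,J^{1/2}\langle F,F\rangle_{\theta_\p^{n-1}}^{1/2},
\qquad
|L(F)|\le C_n\int_X|F|\,\MA(\p).
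$$
The first follows from the Cauchy-Schwarz inequality and \eqref{eq:mid}, the second from $\MA(\p_i)\le2^n\MA(\p)$.

The first bound and (b) give \eqref{eq:bil} for $(a,b)=(\frac1{2n},\frac12)$. Applying the second bound to $u'$ and the first to $u''$, we also get
$$
|L(u)|\le C_n\Big(tB+\big(IJ/t^{n-1}\big)^{1/2}\Big).
$$
The choice $t^{n+1}=IJ/(KB)^2$ gives \eqref{eq:bil} for $(a,b)=(\frac1{n+1},\frac1{n+1})$. Geometric means give the segment joining these two points. Since $I,J\le KB$, both exponents may then be decreased. This covers the region \eqref{eq:range}.
\end{proof}

We now prove the inequalities of Theorem B. There $B\ge1$, so replacing $B$ by $\max(B,T_\theta)$ only changes the constants. Part (iii) is Theorem \ref{thm:main}(b). By Theorem \ref{thm:main}(a) with $k=n$,
$$
\int_X|\f_1-\f_2|\,\MA(\p)\le|m|+C\,B^{\frac n{n+1}}I^{\frac1{n+1}},
$$
and it remains to bound $|m|$.

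In case (i) we have $|m|\le\int|u|\,dV$. We conclude by applying (a) to the fixed potential $\f_{dV}$ in place of $\p$.

In case (ii), assume first that $I>0$. Let $\sigma$ be given by Lemma \ref{lem:sup} with $\e=\min(1,I)$. Then $\f_\sigma\in\cE^1$ by (F2), and \eqref{eq:E} gives
$$
|E(\f_\sigma)|\le\int_X|\f_\sigma|\,d\sigma\le C\log(e/\e).
$$
Applying (a) to $\f_\sigma$, we obtain
$$
|m|\le\e+\int_X|u|\,d\sigma\le C\Big(B+\log_+\frac1I\Big)^{\frac n{n+1}}I^{\frac1{n+1}}.
$$
If $I=0$, the same argument with $\e\to0$ gives $m=0$. \hfill$\Box$

\begin{rem}
Taking $\p=v$ and $k=1$ in (a), we get
$$
\int_X|\f_1-\f_2-m|\,\big(\MA(\f_1)+\MA(\f_2)\big)\le C_n(BI)^{1/2},
$$
with an exponent independent of the dimension. This is a complex counterpart of the estimate of Delalande and M\'erigot \cite{DM} for optimal transport potentials.
\end{rem}

\begin{rem}
The estimates with exponent $2^{-n}$ that correspond to (b) and (c) do not involve $T_\theta$. We do not know whether the condition $B\ge T_\theta$ can be dropped in (b) and (c). This only affects the uniformity of the constants when $(X,\theta)$ varies.
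\end{rem}

\subsection{Optimality}

All the potentials below stay at bounded distance from $\Vt$. After subtracting bounded constants they are nonpositive, and $B$ remains bounded.

Take $\MA(\p)=dV$ in Example \ref{exa:radial}. For $s=1/4$, estimates \eqref{eq:ex0} and \eqref{eq:ex1} show that Theorem B(i) is optimal. For $s=\sqrt\e$, estimate \eqref{eq:ex0} gives
$$
I^{\frac1{n+1}}\Big(\log\frac1I\Big)^{\frac n{n+1}}\le C\e\log\frac1\e.
$$
By \eqref{eq:ex2}, Theorem B(ii) is optimal as well, including the power of the logarithm. In particular, when $n=1$, the bound $I^{1/2}$ stated in \cite[Theorem B]{GZ12} needs this logarithmic correction.

For (iii) we need an oscillating example.

\begin{exa}\label{exa:osc}
Fix a nonzero real function $\xi\in C_c^\infty(\B)$ with small $C^2$ norm, and set
$$
u_\e=\e^2\,\xi(z)\cos\big(\mathrm{Re}\,z_1/\e\big).
$$
In the coordinates $(z_1,\e z')$, the form $\theta_{\Phi_\e}$ is $\lambda$ times the Euclidean form. In these coordinates the Hessian of $u_\e$ is $O(\|\xi\|_{C^2})$ and its gradient is $O(\e)$. Hence $\Phi_\e+u_\e$ is $\theta$-psh, and its curvature form is at most $2\theta_{\Phi_\e}$ on $\B$. As $\B$ has $\MA(\Phi_\e)$-measure $O(\e^{2n-2})$, we get
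$$
I(\Phi_\e+u_\e,\Phi_\e)\le C\e^{2n}.
$$
On the other hand $\Phi+u_\e$ is $\theta$-psh, and for small $\e$
$$
c\,\e^2\le\int_Xdu_\e\wedge d^cu_\e\wedge\theta_\Phi^{n-1}\le I(\Phi+u_\e,\Phi)\le C\e^2.
$$
Thus Theorem B(iii) is optimal, and the proof of Theorem B is complete.
\end{exa}

\begin{prop}
If \eqref{eq:bil} holds for some $a,b\ge0$, even with a constant depending on $(X,\theta,B)$, then $(a,b)$ satisfies \eqref{eq:range}.
\end{prop}

\begin{proof}
Take $(\f_1,\f_2)=(\Psi,\Psi_{\e,1/4})$. Let $\MA(\p_1)$ and $\MA(\p_2)$ be the normalized restrictions of $dV$ to $\B_{1/4}$ and to $X\setminus\B$. The left hand side of \eqref{eq:bil} is at least $c\e$, while $I\le C\e^{n+1}$. Hence $a\le1/(n+1)$.

Next take $(\f_1,\f_2)=(\Phi+\xi,\Phi)$ and $(\p_1,\p_2)=(\Phi+\e\xi,\Phi)$. The left hand side is at least $c\e$, while $J\le C\e^2$. Hence $b\le1/2$.

Finally take $(\f_1,\f_2)=(\Phi_\e+u_\e,\Phi_\e)$ and $(\p_1,\p_2)=(\Phi+u_\e,\Phi)$. The left hand side equals $J$, so $\e^2\le C\e^{2na+2b}$. Hence $na+b\le1$.
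\end{proof}

\section{Strong stability}\label{sec:strong}

To pass from Proposition \ref{prop:point} to Theorem C, we need to know that the uniform estimate (F2) grows only logarithmically with the $L^p$ norm.

\begin{lem}\label{lem:log}
If $\rho\in\cE$ is normalized and $\MA(\rho)=k\,dV$ with $k\in L^p$, $p>1$, then
$$
\rho\ge\Vt-C_p\log\big(e+\|k\|_{L^p}\big).
$$
\end{lem}

\begin{proof}
Put $r=(1+p)/2$ and $Z=\{\rho<\Vt-s\}$. By (F4), $Z$ has volume at most $Ce^{-\gamma s}$. H\"older's inequality shows that $\|2k\one_Z\|_{L^r}\le1$ for $s=C_p\log(e+\|k\|_{L^p})$.

We can thus solve $\MA(w)=(2k\one_Z+\kappa)\,dV$, with $w$ normalized and $\kappa\in[0,1]$ a constant. By (F2), $w\ge\Vt-C_p$. The set $\{\rho<w-s\}$ is contained in $Z$, where $\MA(w)\ge2\MA(\rho)$. Lemma \ref{lem:dom} gives $\rho\ge w-s$.
\end{proof}

\noindent{\bf Proof of Theorem C.}
By (F2) there is $M=M_{p,A}$ with $\Vt-M\le\f_\mu,\f_\nu\le\Vt$. We may therefore assume that $0<\|h\|_{L^n}\le c_n$, and apply Proposition \ref{prop:point} with $\tau=dV$.

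The densities of $\MA(\rho_1)$ and $\MA(\rho_2)$ have $L^p$ norm at most
$$
C_n\Big(1+A+\big(\|h\|_{L^{np}}/\|h\|_{L^n}\big)^n\Big).
$$
By Lemma \ref{lem:log},
$$
|\f_\mu-\f_\nu-m|\le R:=C_{p,A}\,\|h\|_{L^n}\log\Big(e+\frac{\|h\|_{L^{np}}}{\|h\|_{L^n}}\Big).
$$
The inequalities $\f_\nu+m-R\le\f_\mu\le\f_\nu+m+R$ hold almost everywhere, hence everywhere. Taking suprema gives $|m|\le R$, and the first estimate follows.

The function $x\log(e+y/x)$ is increasing in both $x$ and $y$. Since $\|h\|_{L^n}\le\|f-g\|_{L^1}^{1/n}$ and $\|h\|_{L^{np}}\le(2A)^{1/n}$, we obtain the second estimate.

Finally, in Example \ref{exa:radial} with $s=\sqrt\e$, the densities are uniformly bounded and $\|f-g\|_{L^1}=2(\lambda\e)^n$. By \eqref{eq:ex2}, $\|\f_\mu-\f_\nu\|_{L^\infty}\ge c\,\e\log(1/\e)$. The modulus is therefore optimal. \hfill$\Box$

\end{document}
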